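\documentclass[11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newtheorem{result}{Result}

\begin{document}

\title{A sharp criterion for finite-time singularity avoidance\\ in modified $\F(R,G)$-gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask which $\F(R,G)$ Lagrangians keep a flat expanding universe free from finite-time future singularities, making no ansatz for the Hubble parameter. For a class of convex models we prove that the answer is given by one integral, $\int^{\infty}H^{-2}\ln\F(12H^2,24H^4)\,dH$. If it converges, every expanding solution containing a phantom fluid becomes singular in a finite time. If it diverges, every expanding solution is future complete, with ordinary, phantom or viscous fluids. Thus power-law corrections are not enough, and a Lagrangian growing as $\exp(R^{\sigma})$ is a cure exactly when $\sigma\ge1/2$. An explicit curing term is given.
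\end{abstract}

\section{Introduction}
\label{sec:1}

Models of dark energy often drive the universe to a singularity at a finite future time \cite{NOT,review}. Here we consider this problem in $\F(R,G)$-gravity, whose Lagrangian depends on the Ricci scalar $R$ and on the Gauss-Bonnet invariant $G$.

The usual remedy is to add a power of the curvature, such as $R^2$ \cite{ANO,NO}. Terms $R^n$, $G^m$ and $G^mR^n$ were proposed in Refs.~\cite{BOSZ,Seb}, and in Ref.~\cite{MSZ} the ranges $1<n\le2$ and $1/2<m\le2/3$ were stated to remove all types of singularity. These conclusions come from inserting a prescribed singular Hubble parameter in the field equations, a test which does not control the general solution. In fact, Big Rip solutions are known for several power-law Lagrangians \cite{NO,IT}. The work closest to ours is that of Carlson et al.~\cite{Carlson}, who proved without any ansatz that a Big Rip driven by a fluid survives a positive $R^2$ term together with the conformal anomaly. On the other side, particular non-singular phantom solutions have been reconstructed \cite{NOS,MOK}. To our knowledge, no necessary and sufficient condition on $\F$ for the regularity of all expanding solutions has been given.

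We find such a condition for the class of models defined in Sec.~\ref{sec:2}. It is the divergence of
\begin{equation}
I[\F]=\int_1^{\infty}\ln^{+}\F(12H^2,24H^4)\,\frac{dH}{H^2}\,,
\qquad \ln^{+}z\equiv\ln\max(z,1)\,.
\label{I}
\end{equation}
Necessity is proved in Sec.~\ref{sec:5}. Sufficiency is proved, for a larger class of models, in Sec.~\ref{sec:6}.

Throughout, $c=\hbar=1$ and $\kappa^2=8\pi G_N$. An arbitrary unit of mass is fixed, so that all quantities are pure numbers. The convergence of $I[\F]$ does not depend on this choice.

\section{The Model}
\label{sec:2}

We start from the action and the flat FRW metric
\begin{equation}
S=\int d^4x\sqrt{-g}\left[\frac{\F(R,G)}{2\kappa^2}+\mathcal{L}_{\mathrm{matter}}\right],
\qquad ds^2=-dt^2+a^2(t)\,d\mathbf{x}^2\,.
\end{equation}
Let $H=\dot a/a$ and $N=\ln[a(t)/a(0)]$. A dot means $d/dt$, a prime means $d/dN$, and the subscripts $R,G,x,u$ mean partial derivatives. With $\rho$ the total energy density and $\varrho\equiv2\kappa^2\rho$, the first equation of motion (EOM) is \cite{BOSZ,Seb}
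\begin{equation}
6H\dot\F_R+24H^3\dot\F_G=\varrho+V-6H^2\F_R\,,
\qquad V\equiv R\F_R+G\F_G-\F\,.
\label{EOM}
\end{equation}
For $H>0$ the second EOM follows from this one and from the conservation of matter.

The matter consists of one or more fluids (finitely many), with densities $\rho_i>0$ and pressures $p_i(\rho_i,H)$ which are smooth for $\rho_i,H>0$. They obey $\rho_i'=-3(\rho_i+p_i)$. We assume that, for some constants $s\ge2$ and $b,k\ge0$,
\begin{equation}
-s\rho_i\le-3(\rho_i+p_i)\le s\left[\rho_i+b(1+H)^k\right].
\label{matter}
\end{equation}
Every fluid with bounded equation of state (EoS) parameter $\omega_i=p_i/\rho_i$ satisfies this with $b=0$. A positive cosmological constant is counted as one of the fluids, and viscosity is discussed in Sec.~\ref{sec:7}. We call a fluid \emph{phantom} if $3(1+\omega_i)\le-\epsilon$ for a constant $\epsilon>0$.

It is convenient to use $x=H^2$ and $u=\ddot a/a=\dot H+H^2$. Then $R=6(x+u)$ and $G=24xu$, and the Lagrangian becomes the symmetric function
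\begin{equation}
\Phi(x,u)=\F\big(6(x+u),\,24xu\big)\,.
\end{equation}
We will need its derivatives
\begin{align}
\Pi\equiv\Phi_u&=6\F_R+24x\F_G\,,\qquad \Phi_x=\Pi+24\dot H\F_G\,,\label{Pi}\\
\Phi_{uu}&=36\left(\F_{RR}+8x\F_{RG}+16x^2\F_{GG}\right),\label{uu}\\
\Phi_{xu}&=36\F_{RR}+24\left(R\F_{RG}+G\F_{GG}+\F_G\right),\label{xu}
\end{align}
and the values of $\Phi$ and $\Pi$ at $\dot H=0$,
\begin{equation}
\Psi(H)=\F(12H^2,24H^4)\,,\qquad P(H)=\Pi(H^2,H^2)\,,\qquad \frac{d\Psi}{dH}=4HP\,.
\label{Psi}
\end{equation}
The last relation follows from the symmetry of $\Phi$. Since $V-6x\F_R=u\Pi-\Phi$, Eq.~(\ref{EOM}) takes the three equivalent forms
\begin{align}
H\dot\Pi&=\varrho+V-6x\F_R+48x\dot H\F_G\label{E1}\\
&=\varrho+u\Pi-\Phi+48x\dot H\F_G\label{E2}\\
&=\varrho+(x+3\dot H)\Pi-\Phi-12\dot H\F_R\,.\label{E3}
\end{align}

We call a model \emph{regular} if $\F$ is smooth, $\F(0,0)=0$, and for every $x>0$
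\begin{equation}
\Phi_{uu}>0\ \ \text{for all }u\,,\qquad
\int_0^{\pm\infty}y\,\Phi_{uu}(x,x+y)\,dy=+\infty\,.
\label{regular}
\end{equation}
In $f(R)$-gravity the first condition is the stability condition $f_{RR}>0$. The second one says that infinite curvature costs infinite energy. Its failure is the origin of the singularity found by Frolov \cite{Frolov}, which the $R^2$ term repairs \cite{ABS}.

We call a regular model \emph{admissible} if, in addition, for every $x>0$
\begin{equation}
V\ge0\,,\quad G\F_G\ge0\quad\text{for all }u\,;
\qquad
\F_R>0\,,\quad\Phi_{xu}\ge0\quad\text{for }u\ge0\,.
\label{admissible}
\end{equation}
Any convex $\F$ with $\F(0,0)=0$ has $V\ge0$. Eqs.~(\ref{uu}) and (\ref{xu}) then show that the following models are admissible.
\begin{itemize}
\item $\F=f(R)+F(G)$, where $f$ and $F$ are smooth and convex, $f(0)=F(0)=F_G(0)=0$, $f_R(0)>0$, and Eq.~(\ref{regular}) holds. The last requirement is met if $f_{RR}$ or $F_{GG}$ is bounded away from zero. Examples are $R+\alpha R^2$, $R+\gamma G^2$ and $R+\alpha R^2+\gamma G^2$ with $\alpha,\gamma>0$.
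\item $\F=R+\phi(R^2+\gamma G^2)$, where $\gamma>0$ and $\phi$ is smooth and convex, vanishes at the origin and has positive slope there.
\end{itemize}

\section{Finite-time future singularities}
\label{sec:3}

When $\Phi_{uu}\ne0$, Eq.~(\ref{E1}) can be solved for $\dot u$. Together with $\dot H=u-H^2$ and the conservation laws, it gives a smooth autonomous system for $(H,u,\rho_i)$ in the region $H>0$, $\rho_i>0$. By an \emph{expanding solution} we mean a solution of this system with arbitrary initial data, continued to its maximal interval $0\le t<t_0$. If $t_0<\infty$, the solution must leave every compact subset of the region.

The singularities at $t_0<\infty$ are commonly divided as follows \cite{NOT}:
\begin{itemize}
\item Type I (Big Rip): $a\to\infty$ and $H$ is unbounded.
\item Type II (sudden): $a$ and $H$ are bounded, but $\dot H$ is not.
\item Type III: $a$ is bounded, but $H$ is not.
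\item Type IV: $a$, $H$ and $\dot H$ are bounded, but a higher derivative of $H$ is not.
\end{itemize}
We do not assume that these quantities behave as powers of $t_0-t$, or that they are monotonic.

We call a solution \emph{complete} if $t_0=\infty$. In this case $a(t)$ is smooth for all $t\ge0$, and none of the four types occurs. Since $a$ increases, the affine parameters $\int a\,dt$ and $\int(1+q^2/a^2)^{-1/2}dt$ of null and timelike geodesics ($q$ is a constant) diverge. The space-time is then future geodesically complete.

\section{Energy method}
\label{sec:4}

Our first tool extends to $\F(R,G)$-gravity the familiar picture of the scalaron as a damped particle \cite{Frolov,ABS}. Put $W=\dot H\Pi-\Phi$. Then $\dot W=\dot H[\dot\Pi-2H(\Pi+\Phi_x)]$, and Eqs.~(\ref{Pi}) and (\ref{E2}) give
\begin{equation}
H\dot W=\dot H\,(\varrho+W-3x\Pi)\,.
\end{equation}
It follows that the function
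\begin{equation}
\E=\frac{W+\varrho}{H}+3\int_0^HP(z)\,dz
\label{energy}
\end{equation}
satisfies
\begin{equation}
\dot\E=\varrho'-3\dot H\,(\Pi-P)\le\varrho'\,.
\label{dissipation}
\end{equation}
The inequality holds when $\Phi_{uu}>0$, because $\Pi-P$ then has the sign of $\dot H$. We may also write
\begin{equation}
\E=\frac{K+\varrho}{H}+U(H)\,,\qquad
U(H)=3\int_0^HP(z)\,dz-\frac{\Psi(H)}{H}\,,
\label{split}
\end{equation}
where
\begin{equation}
K\equiv W+\Psi=\int_0^{\dot H}y\,\Phi_{uu}(x,x+y)\,dy\ge0\,.
\label{K}
\end{equation}

If $H\le h$ up to a certain time, with $h\ge1$, integration of Eq.~(\ref{matter}) gives up to that time
\begin{equation}
\rho_i\ge\rho_i(0)e^{-sN}\,,\qquad \varrho\le Ch^ke^{sN}\,,\qquad\varrho'\le Ch^ke^{sN}\,.
\label{rhobound}
\end{equation}
Here and below, $C$ denotes positive constants which may depend on the solution, but not on $t$ or $h$.

Now take a regular model, and suppose that $t_0<\infty$ and $H\le h$ on $[0,t_0)$. Then $N\le ht_0$, so the $\rho_i$ stay in a compact subset of $(0,\infty)$. By Eq.~(\ref{dissipation}), $\E$ is bounded above. The function $U$ is bounded on $(0,h]$, since $\Psi=O(H^2)$ for small $H$. Therefore Eq.~(\ref{split}) yields
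\begin{equation}
K+\varrho\le CH\,.
\end{equation}
This keeps $H$ away from zero and keeps $K$ bounded. By Eq.~(\ref{regular}), $K$ increases to infinity as $\dot H\to\pm\infty$. By Dini's theorem it does so uniformly for $H$ in a compact subset of $(0,\infty)$. Thus $\dot H$ is bounded too, and the solution stays in a compact set, which is impossible. We have proved:

\begin{result}\label{r1}
In a regular model, an expanding solution can have $t_0<\infty$ only if $H$ is unbounded. In particular, the expansion never stops at a finite time, and Types II and IV do not occur.
\end{result}

\section{Singularities in $\F(R,G)$-gravity}
\label{sec:5}

\subsubsection*{Big Rip singularity with a $G^m$ term}

A simple example shows what the substitution of an ansatz can miss. Take $\F=R+\gamma G^m$ in the region $G>0$, with $\gamma\ne0$, $m>1/2$, $m\neq1$, and one fluid with constant $\omega\ge-1$. In terms of
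\begin{equation}
v=\frac{u}{x}\,,\qquad \Sigma=\frac{6H^2}{\gamma(m-1)G^m}\,,\qquad\Omega=\frac{\varrho}{\gamma(m-1)G^m}\,,
\end{equation}
Eq.~(\ref{EOM}) reads $mG'/G=Q$, where $Q\equiv v(1+\Omega-\Sigma)$. Since $G=24H^4v$ and $H'/H=v-1$, we get
\begin{equation}
v'=v\left[\frac{Q}{m}-4(v-1)\right],\quad
\Sigma'=\Sigma\,[2(v-1)-Q]\,,\quad
\Omega'=-\Omega\,[3(1+\omega)+Q]\,.
\end{equation}
There is a fixed point at $v=v_*=4m/(4m-1)$, $\Sigma=\Omega=0$. Its eigenvalues are $-4$, $v_*-2$ and $-3(1+\omega)-v_*$, and all are negative. So $\dot H/H^2\to1/(4m-1)$ for an open set of initial data, that is,
\begin{equation}
H\simeq\frac{4m-1}{t_0-t}\,.
\end{equation}
This power law is a known solution of pure $G^m$ gravity \cite{BOSZ,IT}. On it the leading contribution of $G^m$ to the EOM cancels, so that a comparison of orders of magnitude does not detect it. Hence the term $\gamma G^m$ produces a Big Rip for either sign of $\gamma$, also when $1/2<m\le2/3$.

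\subsubsection*{Singularities driven by a phantom fluid}

We pass to a general admissible model, and suppose that the fluid $\rho_1$ is phantom, so that $\rho\ge\rho_1(0)e^{\epsilon N}$. We will bound the duration of each e-fold of the expansion.

For $u\ge0$, Eq.~(\ref{admissible}) gives $\F_G\ge0$, $\Pi>0$ and
\[
-6x\F_R+48x(u-x)\F_G\ge-2x\Pi\,.
\]
For $u<0$ it gives $\F_G\le0$, and
\[
-6x\F_R+48x(u-x)\F_G=-x\Pi+24x(2u-x)\F_G\ge-x\Pi\,.
\]
Since $V\ge0$, in both cases Eq.~(\ref{E1}) implies
\begin{equation}
\dot\Pi\ge\frac{\varrho}{H}-2H\max(\Pi,0)\,.
\end{equation}
If initially $\Pi\le0$, then as long as this remains true we have $u<0$, $H$ decreases, and $\dot\Pi\ge2\kappa^2\rho_1(0)/H(0)$. So after a finite time either the solution has ended or $\Pi>0$. From then on
\begin{equation}
\frac{d}{dt}\left(a^2\Pi\right)\ge\frac{a^2\varrho}{H}\,,
\label{growth}
\end{equation}
and $\Pi$ remains positive. By shifting the origin of time we may assume $\Pi(0)>0$.

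Next, $\Pi$ increases with $u$, and for $u\ge0$ it does not decrease with $x$. Thus $P$ is positive and increasing, and $\Psi$ increases from $0$ to $\infty$. For any $h>0$,
\[
\Psi(2h)>\int_{\sqrt2h}^{2h}4zP(z)\,dz\ge4h^2P(\sqrt2h)\,.
\]
On the other hand, if $H\le h$ and $u\le2h^2$, then $\Pi(x,u)\le\Pi(x,2h^2)\le P(\sqrt2h)$. Therefore
\begin{equation}
H\le h\quad\text{and}\quad\Pi\ge\frac{\Psi(2h)}{4h^2}
\qquad\Longrightarrow\qquad u>2h^2\,,\quad\dot H>h^2\,.
\label{push}
\end{equation}

Consider an interval of time in which $N$ grows by at most $1$ and $\kappa^2\rho\ge\Psi(2h)$. The total time spent with $H\ge h$ is at most $1/h$. If at some moment a total time $1/h$ has been spent with $H<h$, Eq.~(\ref{growth}) shows that for the rest of the interval
\[
\Pi\ge\frac{2}{e^2}\,\frac{\Psi(2h)}{h^2}>\frac{\Psi(2h)}{4h^2}\,.
\]
By Eq.~(\ref{push}), $H$ then reaches $h$ within a further time $1/h$, and does not fall below $h$ again in the interval. Adding the three contributions, we obtain
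\begin{equation}
\Delta N\le1\quad\text{and}\quad\kappa^2\rho\ge\Psi(2h)\qquad\Longrightarrow\qquad\Delta t\le\frac3h\,.
\label{efold}
\end{equation}

Define $h_n$, for $n=0,1,2,\dots$, by $\Psi(2h_n)=\kappa^2\rho_1(0)e^{\epsilon n}$. The part of the solution with $n\le N\le n+1$ lasts at most $3/h_n$, whether or not this e-fold is completed. For $h\ge h_0$, the number $\nu(h)$ of indices with $h_n\le h$ is at most $1+\epsilon^{-1}\ln[\Psi(2h)/\Psi(2h_0)]$. Consequently
\begin{equation}
t_0\le\sum_{n\ge0}\frac{3}{h_n}=3\int_{h_0}^{\infty}\nu(h)\,\frac{dh}{h^2}
\le\frac{3}{h_0}+\frac{3}{\epsilon}\int_{h_0}^{\infty}\ln\frac{\Psi(2h)}{\Psi(2h_0)}\,\frac{dh}{h^2}\,.
\label{lifetime}
\end{equation}
The last integral is finite exactly when $I[\F]$ is. Together with Result~\ref{r1}, this gives:

\begin{result}\label{r2}
In an admissible model with $I[\F]<\infty$, every expanding solution containing a phantom fluid ends at a finite time, with $H$ unbounded. If $\Pi(0)>0$, and in particular if $\ddot a(0)\ge0$, its lifetime obeys Eq.~(\ref{lifetime}), whatever the values of $H(0)$ and $\dot H(0)$.
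\end{result}

This applies, for instance, to $R+\alpha R^2+\gamma G^2$ and to the smoothed powers $R+\gamma[(1+R^2)^{n/2}-1]$, for all $\alpha,\gamma>0$ and $n>1$.

\subsubsection*{Singularities driven by the modification of gravity}

If $\F$ grows faster than $R^2$, no phantom fluid is needed, and only the form of $\F$ at large curvature matters. For a constant $H_1\ge1$ let
\begin{equation}
\D=\{H\ge H_1\,,\ \dot H\ge0\}\,.
\end{equation}
We drop Eqs.~(\ref{regular}) and (\ref{admissible}), and assume instead that in $\D$ the function $\F$ is smooth and
\begin{equation}
\Phi_{uu}>0\,,\quad\Phi_{xu}\ge0\,,\quad\F_G\ge0\,,\quad H\frac{d\Psi}{dH}\ge(4+\eta)\Psi>0\,,
\label{super}
\end{equation}
with a constant $\eta>0$. Matter may also be absent.

In $\D$ we have $0<\Psi\le4xP/(4+\eta)\le4x\Pi/(4+\eta)$. Eqs.~(\ref{E2}) and (\ref{K}) then give
\begin{equation}
x\Pi'\ge u\Pi-\Phi=x\Pi+K-\Psi\ge\epsilon\,x\Pi>0\,,\qquad\text{where now }\ \epsilon=\frac{\eta}{4+\eta}\,.
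\end{equation}
At $\dot H=0$ we have $\dot\Pi=\Phi_{uu}\ddot H$, so $\ddot H>0$ there. Hence a solution starting in $\D$ stays in $\D$, and $\Pi\ge\Pi(0)e^{\epsilon N}$.

For a point of $\D$ and $h\ge H_1$, the derivation of Eq.~(\ref{push}) involves only points of $\D$, so Eq.~(\ref{push}) still holds. For all large $n$ we can define $h_n\ge H_1$ by $\Psi(2h_n)=\Pi(0)e^{\epsilon n}$. When $n\le N\le n+1$, the solution spends a time at most $1/h_n$ with $H\ge h_n$, and by Eq.~(\ref{push}) at most $1/h_n$ with $H<h_n$. Each of the finitely many earlier e-folds lasts at most $1/H_1$. Summing as in Eq.~(\ref{lifetime}), we find $t_0<\infty$ if $I[\F]<\infty$. Finally, if $R=6\dot H+12H^2$ were bounded, the solution would stay in a compact set. Hence:

\begin{result}\label{r3}
If Eq.~(\ref{super}) holds in $\D$ and $I[\F]<\infty$, every solution which enters $\D$ ends at a finite time, with $R$ unbounded. This is true in vacuum and for any matter satisfying Eq.~(\ref{matter}).
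\end{result}

Consider for example a polynomial
\begin{equation}
\F=R+\sum_{j+l\ge2}c_{jl}R^jG^l\,,\qquad c_{jl}\ge0\ \text{not all zero}\,.
\label{poly}
\end{equation}
Then $\Phi$ is a polynomial in $x,u$ with non-negative coefficients, and $\Psi$ has degree larger than $4$ unless the only correction is $R^2$. Apart from that case, Eq.~(\ref{super}) holds for large $H_1$. So the terms $R^3$, $G^2$, $RG$, and so on, generate singularities by themselves.

\subsubsection*{Type of the singularity}

Suppose that $b=0$ in Eq.~(\ref{matter}), and that for some constants $\delta>0$, $\lambda>1$ and $H_1$
\begin{equation}
u\Pi\ge(1+\delta)\Phi\qquad\text{when}\quad H\ge H_1\,,\ u\ge\lambda x\,.
\label{typeI}
\end{equation}
In the case of Result~\ref{r3} we use the same $H_1$ here and in $\D$, and we start the integral in Eq.~(\ref{energy}) from $H_1$. All the models (\ref{poly}) satisfy Eq.~(\ref{typeI}). Indeed, for $u\ge3x$ each monomial $M=R^jG^l$ in the sum obeys $uM_u=[l+ju/(x+u)]M\ge3M/2$, and it dominates $R$ uniformly for large $H$.

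Assume that $N$ stays bounded as $t\to t_0$. Then $\E$ is bounded above by Eq.~(\ref{dissipation}), and since $P>0$ we get $W\le CH$. Increase $\lambda$ so that $(1-1/\lambda)(1+\delta)\ge1+\delta/2$. For $H\ge H_1$ and $u\ge\lambda x$, Eq.~(\ref{typeI}) and the convexity of $\Phi$ in $u$ give
\[
W\ge\frac{\delta}{2}\,\Phi\ge\frac{\delta}{2}\,(\Psi+\dot HP)\ge\frac{\delta}{2}\,P(H_1)\dot H\,.
\]
So, whenever $H\ge H_1$, either $\dot H\le CH$ or $\dot H\le\lambda H^2$. In both cases $H'\le\lambda H+C$. Then $H$, and with it $\dot H$, is bounded above, in contradiction with Results~\ref{r2} and~\ref{r3}. Under these assumptions, therefore, $a\to\infty$ and the singularity is of Type I.

\section{Curing the finite-time future singularities}
\label{sec:6}

We first see in which sense the $R^2$ term does work. If $\rho+p\ge0$, then $\varrho'\le0$, and Eqs.~(\ref{dissipation}) and (\ref{split}) give $U(H)\le\E(0)$. By Result~\ref{r1}, all expanding solutions of a regular model are then complete if $U\to+\infty$ as $H\to\infty$. For $\F=R+\alpha R^2$ with $\alpha>0$ one finds $U=6H$, so this model is non-singular for such matter. By Result~\ref{r2} it is always singular with a phantom fluid. We now show that sufficiently fast growth of $\F$ covers both cases.

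\subsubsection*{Models with divergent $I[\F]$}

Take a regular model with $\F\ge0$ and $\F_R\ge0$ in $\D$, for some $H_1\ge1$. Suppose that it has an expanding solution with $t_0<\infty$. We will deduce that $I[\F]<\infty$.

We may increase $H_1$ so that $H_1>H(0)$. By Result~\ref{r1}, $H$ reaches every value $h>H_1$. Let $t_h$ be the first time at which $H=h$, and let $N_h=N(t_h)$. Since $t_0$ is finite and $N$ increases, Eqs.~(\ref{dissipation}) and (\ref{rhobound}) give
\begin{equation}
\varrho\le Ch^ke^{sN}\,,\qquad\E\le Ch^ke^{sN}\qquad(0\le t\le t_h)\,.
\label{apriori}
\end{equation}
Introduce $Z=e^{-sN}\Pi/H^3$. By Eq.~(\ref{E3}),
\begin{equation}
Z'=(1-s)Z+e^{-sN}\,\frac{\varrho-\F-12\dot H\F_R}{H^5}\,.
\label{Z}
\end{equation}
Let $\tau$ be a point where $Z$ takes its maximum on the compact set $\{0\le t\le t_h:\ H(t)\ge H_1\}$. We claim that $Z(\tau)\le Ch^k$. We may suppose $Z(\tau)>0$, and there are three cases.
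\begin{itemize}
\item $H(\tau)=H_1$. Convexity gives $\Phi(x,x+1)\ge\Phi(x,u)+(1-\dot H)\Pi$, that is, $\Pi\le W+\Phi(x,x+1)$. At $H=H_1$, Eqs.~(\ref{energy}) and (\ref{apriori}) give $W\le Ch^ke^{sN}$. The claim follows.
\item $H(\tau)>H_1$ and $\dot H(\tau)\ge0$. The times just before $\tau$ belong to the set, so $Z'(\tau)\ge0$. At $\tau$ the solution is in $\D$, where $\F,\F_R\ge0$ and $H\ge1$. Since $s\ge2$, Eqs.~(\ref{apriori}) and (\ref{Z}) give $0\le-Z(\tau)+Ch^k$.
\item $H(\tau)>H_1$ and $\dot H(\tau)<0$. The value $H(\tau)$ was first reached at an earlier time, with $\dot H\ge0$. At that time $\Pi$ was larger, because $\Phi_{uu}>0$, and $N$ was smaller. So $Z$ was larger, and this case cannot occur.
\end{itemize}

At $t_h$ we have $\dot H\ge0$, and the claim yields $P(h)\le\Pi\le Ch^{k+3}e^{sN_h}$. As $N_h$ increases with $h$, integration of $d\Psi/dh=4hP$ gives $\Psi(h)\le Ch^{k+5}e^{sN_h}$, or
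\begin{equation}
\ln^+\Psi(h)\le C+(k+5)\ln h+sN_h\,.
\label{cost}
\end{equation}
Thus a large value of the Lagrangian can be reached only after many e-folds. The last step is in the spirit of Osgood's test for blow-up \cite{Osgood}. Since $t<t_h$ implies $h>H(t)$, an exchange of the order of integration gives
\begin{equation}
\int_{H_1}^{\infty}N_h\,\frac{dh}{h^2}
=\int_{H_1}^{\infty}\frac{dh}{h^2}\int_0^{t_h}H\,dt
\le\int_0^{t_0}dt\,H(t)\int_{H(t)}^{\infty}\frac{dh}{h^2}=t_0\,.
\end{equation}
With Eq.~(\ref{cost}), this shows that $I[\F]<\infty$. We have proved:

\begin{result}\label{r4}
Let $\F$ be regular, with $\F\ge0$ and $\F_R\ge0$ in $\D$ for some $H_1$. If $I[\F]=\infty$, every expanding solution is complete, for any matter satisfying Eq.~(\ref{matter}).
\end{result}

An admissible model has $\F_R>0$ and $\Phi\ge\Psi>0$ in $\D$. Results~\ref{r2} and~\ref{r4} therefore combine into our main statement.

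\begin{result}[Criterion]\label{r5}
For an admissible model the following are equivalent:
\begin{itemize}
\item[(i)] $I[\F]=\infty$;
\item[(ii)] every expanding solution is complete, for any matter satisfying Eq.~(\ref{matter});
\item[(iii)] for some such matter containing a phantom fluid, at least one expanding solution is complete.
\end{itemize}
\end{result}

The criterion does not involve the initial data or the value of $\omega<-1$.

\subsubsection*{Explicit curing terms}

Define $f(R)$ by $f(0)=0$, $f_R(0)=1$ and $f_{RR}=\exp[(1+R^2)^{\sigma/2}]$, with $\sigma>0$. This model is admissible, and $\ln\Psi\simeq(12H^2)^{\sigma}$ for large $H$. It satisfies the criterion if and only if $\sigma\ge1/2$. In the same way, $R+F(G)$ with $F(0)=F_G(0)=0$ and $F_{GG}=\exp[(1+G^2)^{\sigma/2}]$ satisfies it if and only if $\sigma\ge1/4$.

One term is sufficient for a whole family of singular models. Let $\F_0(R,G)$ be smooth, with $\F_0(0,0)=0$, and suppose that the combination (\ref{uu}) is non-negative for $\F_0$. Suppose also that $|\F_0|$ and $|\partial_R\F_0|$ are bounded by a polynomial in $R$ and $G$. We do not require $\F_0$ to be regular. For any $\mu>0$ set
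\begin{equation}
\F=\F_0(R,G)+\mu^2\left[\cosh\frac{R}{\mu^2}-1\right].
\label{cure}
\end{equation}
Then $\Phi_{uu}\ge36/\mu^2$, so $\F$ is regular. In $\D$ we have $R\ge12H_1^2$ and $0<G\le R^2/6$. For large $H_1$ the new term therefore dominates both $\F$ and $\F_R$ there, and $\ln\Psi\simeq12H^2/\mu^2$. By Result~\ref{r4}, all expanding solutions of the model (\ref{cure}) are complete. For $|R|\ll\mu^2$ the added term reduces to the usual correction $R^2/(2\mu^2)$.

For $\F_0=R$ the model (\ref{cure}) is an admissible $f(R)$ theory, with $\Pi=6f_R$. By Eq.~(\ref{growth}), $f_R$ remains positive if it is positive initially. So the transition to antigravity, recently found in the future of some dark energy models \cite{NOOT}, does not take place.

The cure does not make the curvature bounded. In an admissible model with $I[\F]=\infty$ and a phantom fluid, the $n$-th e-fold still lasts at most $3/h_n$, which tends to zero. Hence $H$ is unbounded as $t\to\infty$, as in the Little Rip scenario \cite{little}.

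\section{Effects of viscous and more general fluids}
\label{sec:7}

\subsubsection*{Bulk viscosity}

Consider a fluid with EoS $p=\omega\rho-3H\zeta$, where $\omega$ is constant and the smooth bulk viscosity $\zeta(\rho,H)$ satisfies
\begin{equation}
0\le\zeta\le\zeta_0(1+\rho)^{\theta}(1+H)^{j}\,,\qquad0\le\theta<1\,,\quad j\ge0\,.
\end{equation}
This includes the constant viscosity studied in Ref.~\cite{Seb}. The conservation law is $\rho'=-3(1+\omega)\rho+9H\zeta$, and Young's inequality gives
\begin{equation}
H\zeta\le\zeta_0\left[1+\rho+(1+H)^k\right],\qquad k=\frac{j+1}{1-\theta}\,.
\end{equation}
So Eq.~(\ref{matter}) holds, and such a viscosity cannot produce a singularity in the models of Result~\ref{r4}. Conversely, if $\omega<-1$ the fluid is phantom for any $\zeta\ge0$, and viscosity cannot remove the singularity of Result~\ref{r2}.

\subsubsection*{Fluids with unbounded EoS parameter}

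Some restriction on the matter is unavoidable. A pressure which diverges at a finite scale factor gives singularities also in higher-order gravity \cite{Barrow,Carlson}. Even fluids which are smooth at every finite $a$ cannot all be handled by one Lagrangian.

To see this, take any admissible $\F$ and put $\kappa^2\rho=\Psi(2e^N)$. Since $\rho'>0$, the relation $p=-\rho-\rho'/3$ defines a smooth barotropic EoS. The derivation of Eq.~(\ref{efold}) did not use Eq.~(\ref{matter}), so every solution with $\Pi(0)>0$ has $t_0\le3\sum_{n\ge0}e^{-n}<\infty$. The proof of Result~\ref{r1} also applies, because $\rho$, $1/\rho$ and $\rho'$ are bounded when $N$ is bounded. Hence $H$ is unbounded as $t\to t_0$.

\section{Conclusion}
\label{sec:8}

For admissible $\F(R,G)$ models, the fate of a flat expanding universe with a phantom fluid is decided by the integral (\ref{I}). If it converges, all solutions are singular, and Eq.~(\ref{lifetime}) bounds the lifetime of the accelerating ones. If it diverges, all solutions are future complete, and this remains true for ordinary and viscous matter. Among the polynomial corrections (\ref{poly}), $R^2$ is a cure for matter with $\rho+p\ge0$ but fails with a phantom fluid, while all the others produce a Big Rip even in vacuum. The term in Eq.~(\ref{cure}) removes all four types of singularity.

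These results concern the classical, spatially flat FRW dynamics. The necessity of the criterion is not claimed outside the classes of Results~\ref{r2} and~\ref{r3}, where, for instance, a recollapse may replace the rip \cite{Carlson}. We have not studied anisotropic or inhomogeneous perturbations, for which a generic dependence on $G$ is known to introduce ghosts \cite{DT}.

\begin{thebibliography}{99}

\bibitem{NOT} S.~Nojiri, S.~D.~Odintsov and S.~Tsujikawa, Phys.\ Rev.\ D \textbf{71}, 063004 (2005).

\bibitem{review} J.~de~Haro, S.~Nojiri, S.~D.~Odintsov, V.~K.~Oikonomou and S.~Pan, Phys.\ Rept.\ \textbf{1034}, 1 (2023), arXiv:2309.07465.

\bibitem{ANO} M.~C.~B.~Abdalla, S.~Nojiri and S.~D.~Odintsov, Class.\ Quantum Grav.\ \textbf{22}, L35 (2005).

\bibitem{NO} S.~Nojiri and S.~D.~Odintsov, Phys.\ Rev.\ D \textbf{78}, 046006 (2008), arXiv:0804.3519.

\bibitem{BOSZ} K.~Bamba, S.~D.~Odintsov, L.~Sebastiani and S.~Zerbini, Eur.\ Phys.\ J.\ C \textbf{67}, 295 (2010), arXiv:0911.4390.

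\bibitem{Seb} L.~Sebastiani, \emph{Finite-time singularities in modified $\F(R,G)$-gravity and singularity avoidance}, arXiv:1008.3041.

\bibitem{MSZ} R.~Myrzakulov, L.~Sebastiani and S.~Zerbini, \emph{Some aspects of generalized modified gravity models}, arXiv:1302.4646, Sec.~4.5.

\bibitem{IT} M.~M.~Ivanov and A.~V.~Toporensky, \emph{Cosmological dynamics of fourth order gravity with a Gauss-Bonnet term}, arXiv:1106.5179.

\bibitem{Carlson} E.~D.~Carlson, P.~R.~Anderson, J.~R.~Einhorn, B.~Hicks and A.~J.~Lundeen, \emph{Future singularities if the universe underwent Starobinsky inflation in the past}, arXiv:1607.01699.

\bibitem{NOS} S.~Nojiri, S.~D.~Odintsov and D.~S\'aez-G\'omez, \emph{Cyclic, ekpyrotic and little rip universe in modified gravity}, arXiv:1108.0767.

\bibitem{MOK} A.~N.~Makarenko, V.~V.~Obukhov and I.~V.~Kirnos, \emph{From Big to Little Rip in modified $F(R,G)$ gravity}, arXiv:1201.4742.

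\bibitem{Frolov} A.~V.~Frolov, Phys.\ Rev.\ Lett.\ \textbf{101}, 061103 (2008).

\bibitem{ABS} S.~A.~Appleby, R.~A.~Battye and A.~A.~Starobinsky, JCAP \textbf{06}, 005 (2010).

\bibitem{Osgood} W.~F.~Osgood, Monatsh.\ Math.\ Phys.\ \textbf{9}, 331 (1898).

\bibitem{NOOT} S.~Nojiri, S.~D.~Odintsov, V.~K.~Oikonomou and O.~Trivedi, \emph{Dark energy based on modified gravity: where the future lies?}, arXiv:2611.27228.

\bibitem{little} P.~H.~Frampton, K.~J.~Ludwick and R.~J.~Scherrer, Phys.\ Rev.\ D \textbf{84}, 063003 (2011).

\bibitem{Barrow} J.~D.~Barrow, \emph{More general sudden singularities}, arXiv:gr-qc/0409062.

\bibitem{DT} A.~De~Felice and T.~Tanaka, Prog.\ Theor.\ Phys.\ \textbf{124}, 503 (2010).

\end{thebibliography}

\end{document}
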